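\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IT{{\mathbb T}}
\def\IN{{\mathbb N}}
\def\IP{{\mathbb P}}
\def\bM{{\mathbf M}}
\def\cK{{\mathcal K}}
\def\Pk{\operatorname{Pk}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[Nonlinear TEA and parallelism preservers]{Nonlinear maps of $C^*$-algebras preserving triangle equality or norm parallelism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two arbitrary $C^*$-algebras are Jordan $^*$-isomorphic as soon as some bijection between them preserves the relation $\|a+b\|=\|a\|+\|b\|$ in both directions, or their unit balls have isomorphic lattices of closed faces. No linearity or continuity is assumed. We also determine the maps: away from the largest commutative ideal, they act on faces as a real-linear isometry followed by a M\"obius transformation. Norm parallelism likewise determines every $C^*$-algebra without two-dimensional irreducible representations. If the algebra is also unital and has no characters, the parallelism preservers act on peak sets as real-linear isometries. An example shows that parallelism does not classify all $C^*$-algebras.
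\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Kadison \cite{Kad} and of Paterson and Sinclair \cite{PS}, linearly isometric $C^*$-algebras are Jordan $^*$-isomorphic. Thus the unit ball, as a convex body in a complex vector space, determines the Jordan structure. In this paper we show that the combinatorial type of the ball is enough, and we find its combinatorial symmetries.

Elements $a,b$ of a normed space form a \emph{triangle equality attaining} (TEA) pair when $\|a+b\|=\|a\|+\|b\|$. They are \emph{parallel} when $(a,\lambda b)$ is a TEA pair for some $\lambda$ in the unit circle $\IT$. Two unit vectors form a TEA pair exactly when they lie in a common proper face of the unit ball.

Li, Tsai, Wang and Wong \cite{LTWW} showed that linear bijections preserving either relation are scalar multiples of isometries in several settings. These are finite-dimensional and unital abelian $C^*$-algebras, apart from $\IC\oplus\IC$ and $\bM_2(\IC)$, and, under further hypotheses, type I factors and algebras of compact operators. They asked how far these relations determine the structure of a general $C^*$-algebra, and posed a problem on linear bijections. We study the structural question for arbitrary bijections, so that the relation is the only datum.

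Our first result (Theorem~\ref{thm:class}) is that the following conditions are equivalent for any two $C^*$-algebras $A$ and $B$:
\begin{enumerate}[\quad(1)]
\item some bijection $A\to B$ preserves TEA pairs in both directions;
\item the unit balls of $A$ and $B$ have isomorphic lattices of closed faces;
\item $A$ and $B$ are Jordan $^*$-isomorphic.
\end{enumerate}
The algebras need not be unital or separable, and there are no low-dimensional exceptions.

The maps in (1) and (2) need not come from isometries. If $B$ is unital and $\|c\|<1$, the M\"obius transformation \cite{Har}
\begin{equation}\label{eq:mob}
g_c(b)=(1-cc^*)^{-1/2}(b+c)(1+c^*b)^{-1}(1-c^*c)^{1/2}
\end{equation}
permutes the closed faces of the unit ball. Our main result (Theorem~\ref{thm:form}) says that, away from commutative ideals, this is the only new phenomenon. In particular, for unital algebras without nonzero commutative ideals, the isomorphisms of the face lattices are exactly the maps induced by
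\[
g_c\circ T,\qquad \|c\|<1,\quad T\text{ a surjective real-linear isometry}
\]
(Corollary~\ref{cor:unital}). By a theorem of Hatori \cite[Theorem 3.3]{Hat}, this is also the form of the surjective Kobayashi isometries between the open unit balls.

For matrix algebras, the faces of the ball form a polar space, and this rigidity is a case of the classical theorems of Hua, Chow and Tits \cite{Hua,Chow,Tits}. The order automorphisms of the partial isometries in $\bM_n(\IC)$, which index these faces, were studied recently by Jia and Ji \cite{JJ}. In infinite dimensions, Moln\'ar \cite{Mol} and Hamhalter \cite{Ham} treated maps of partial isometries in von Neumann algebras which preserve orthogonality as well as order. Isomorphisms of face lattices also arise from isometries of unit spheres in the work on Tingley's problem \cite{FP,MO}, where the metric remains available. For nonlinear classification by versions of Birkhoff--James orthogonality, see \cite{KS,KST}.

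Parallelism behaves differently in two respects. It determines $A$ whenever $A$ has no two-dimensional irreducible representation, and if $A$ is moreover unital without characters, no M\"obius factor occurs (Theorem~\ref{thm:par}). On the other hand, it is not a complete invariant in general (Example~\ref{ex:plank}). The algebras in that example are nonseparable, which leaves the following question.

\begin{problem}
Does parallelism determine every separable $C^*$-algebra up to Jordan $^*$-isomorphism?
\end{problem}

The proofs encode a face by a family of subspaces of the spaces $H_\pi\oplus H_\pi$, where $\pi$ runs over the irreducible representations. Hua's theorem gives one operator for each $\pi$, with no apparent relation between different $\pi$. The main step uses triples of faces to show that the positive parts of these operators come from a single multiplier. The unitary parts are then assembled by Akemann's Urysohn lemma.

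All $C^*$-algebras below are complex and nonzero. Section~\ref{s:peak} describes peak sets and faces, Section~\ref{s:TEA} treats TEA pairs, and Section~\ref{s:par} treats parallel pairs.

\section{Peak sets and faces of $C^*$-algebras}\label{s:peak}

Choose one irreducible representation $\pi$ of $A$, on a Hilbert space $H_\pi$, from each equivalence class. Let $\widehat A$ be the resulting spectrum and write $a_\pi=\pi(a)$. The sets $\{\pi:a_\pi\ne0\}$ form a base of its topology. We identify $a$ with the family $(a_\pi)$. The multiplier algebra $M(A)$ then consists of the bounded families which multiply $A$ into itself on both sides. The irreducible representations of $\bM_2(A)$ act on the spaces $H_\pi\oplus H_\pi$.

We use three standard results \cite{Ped}: Kadison's transitivity theorem; the Dauns--Hofmann theorem, by which bounded continuous functions on $\widehat A$ are central multipliers; and the fact that every proper closed left ideal annihilates a nonzero vector in some $H_\pi$.

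A \emph{field} for $A$ is a family $E=(E_\pi)$ of closed subspaces $E_\pi\subseteq H_\pi$. Operations on fields are performed for each $\pi$ separately. For a self-adjoint family $k$, we write $[k\ge t]$ and $[k\le t]$ for the fields of spectral subspaces. A field is \emph{closed} if it is the common kernel of a subset of $M(A)$, or equivalently of $A$. It is \emph{compact} if, in addition, it is fixed pointwise by some $w\in A$. Replacing $w$ with $(1-(1-w)^*(1-w))_+$, we can take $0\le w\le1$. These are the closed and compact projections of Akemann \cite{Ake}.

For self-adjoint $h\in A$, the fields $[h\le t]$ and $[h\ge t]$ are closed, and the latter is compact if $t>0$. By transitivity, every field of finite total dimension is compact.

\begin{lemma}\label{lem:top}
\begin{enumerate}[{\rm(a)}]
\item A downward directed family of nonzero compact fields has nonzero intersection.
\item If $E,E'$ are compact and $E\cap E'=0$, then some $x\in A$ is the identity on $E$ and zero on $E'$.
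\item If $E,E'$ are compact and orthogonal, then $x$ can be chosen with $0\le x\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adjoin a new unit to $A$ to obtain $A^1$. This adds one character to the spectrum. Let $E$ be compact and fixed by $w\in A$. The left ideal $L_E=\{x\in A^1:xE=0\}$ has common kernel $E$. The new character does not vanish on it, because $1-w\in L_E$.

In (a), the union of the ideals $L_E$ is a proper left ideal of $A^1$, so it annihilates a nonzero vector. In (b), $L_E+L_{E'}$ annihilates no nonzero vector. Hence $1=y+y'$ with $y\in L_E$ and $y'\in L_{E'}$, and we take $x=wy'$. Part (c) is Akemann's Urysohn lemma \cite[Lemma III.1]{Ake}.
\end{proof}

The next lemma is a local form of the spectral characterization of the elements of a $C^*$-algebra in \cite{Ake,APT}.

\begin{lemma}\label{lem:glue}
Let $k=(k_\pi)$ be a family with $0\le k\le1$. Let $e\in A$ satisfy $0\le e\le1$ and $ek=k$, and let $E$ be a field containing the range of $e$. If $[k\ge t]$ and $E\cap[k\le t]$ are compact for all $t>0$, then $k\in A$.
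\end{lemma}
\begin{proof}
Fix $n\ge2$. For $1\le j<n$, choose $x_j\in A$ with $0\le x_j\le 1$ which is the identity on $[k\ge(j+1)/n]$ and zero on $E\cap[k\le j/n]$. The element $e$ is the identity on the range of $k$. It commutes with $k$, so it maps $[k\le j/n]$ into $E\cap[k\le j/n]$. Therefore
\[
\chi_{[(j+1)/n,\infty)}(k)\le ex_je\le\chi_{(j/n,\infty)}(k).
\]
Summing gives $k-2/n\le n^{-1}\sum_jex_je\le k$.
\end{proof}

Let $\partial A$ be the set of extreme points of the unit ball of $A^*$. These are the functionals $a\mapsto\langle a_\pi\xi,\eta\rangle$ with $\xi,\eta\in H_\pi$ unit vectors. The same formula extends them to $M(A)$. Such a functional determines $\pi$, and determines $(\xi,\eta)$ up to a common phase. On $H_\pi\oplus H_\pi$ put
\[
J=\diag(1,-1),\qquad [x,y]=\langle Jx,y\rangle,
\]
and call a subspace \emph{neutral} if this form vanishes on it. We identify $\partial A$ with the set of neutral lines $\IC(\xi,\eta)$, and a field of neutral subspaces with the set of lines it contains.

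For a family $a$ of contractions, put
\[
\widehat a=\begin{pmatrix}0&a^*\\a&0\end{pmatrix},\qquad
F(a)=\ker(1-\widehat a)=\{(\xi,a\xi):\|a\xi\|=\|\xi\|\}.
\]
For nonzero $a\in M(A)$, the \emph{norming set} and the \emph{peak set} of $a$ are
\begin{align*}
N(a)&=\{\varphi\in\partial A:\varphi(a)=\|a\|\}=F(a/\|a\|),\\
\Pk(a)&=\{\IT\varphi:\varphi\in N(a)\}\subseteq\partial A/\IT .
\end{align*}
By the Krein--Milman theorem, these sets are nonempty for nonzero $a\in A$. It follows that nonzero $a,b\in A$ form a TEA pair exactly when $N(a)\cap N(b)\neq\emptyset$, and then $N(a)\cap N(b)=N(a+b)$. They are parallel exactly when $\Pk(a)\cap\Pk(b)\ne\emptyset$.

We view $\partial A/\IT$ as the disjoint union of the products $\IP(H_\pi)\times\IP(H_\pi)$ of projective spaces. Then $\Pk(a)$ consists of the pairs $(x,ax)$, where $x$ is a line in the compact field $[\,|a|\ge\|a\|\,]$. We call this field the \emph{initial field} of $\Pk(a)$.

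Let $\cK(A)$ be the set of compact neutral fields for $\bM_2(A)$. Since $J\widehat aJ=-\widehat a$, it contains $[\widehat a\ge t]$ for all $a\in A$ and $t>0$.

\begin{lemma}\label{lem:K}
The members of $\cK(A)$ are the intersections of nonempty families of fields $F(a)$, with $a\in A$ and $\|a\|\le1$. The image in $\partial A/\IT$ of a nonzero member is an intersection of peak sets of elements of $A$.
\end{lemma}
\begin{proof}
Such intersections are compact and neutral. Conversely, let $M\in\cK(A)$ and let $x$ be a vector outside $M$. The compact fields $M$ and $JM$ are orthogonal, so some positive contraction $e\in\bM_2(A)$ is the identity on $M$ and zero on $JM$. Choose a positive contraction $y\in\bM_2(A)$ with $yM=0$ and $yx\ne0$. After replacing $e$ with $e(1-y)e$, we also have $ex\ne x$. Now $e-JeJ=\widehat a$ for a contraction $a\in A$, and $F(a)$ contains $M$ but not $x$.

Suppose that $M\ne0$ and that $\IT\varphi\in\Pk(a)$ whenever $M\subseteq F(a)$. For each such $a$ there is a unique $\lambda\in\IT$ with $\lambda\varphi\in F(a)$. Since $F(a)\cap F(b)=F((a+b)/2)$, this $\lambda$ does not depend on $a$. Hence $\lambda\varphi\in M$.
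\end{proof}

\begin{proposition}\label{prop:red}
\begin{enumerate}[{\rm(a)}]
\item Let $\Phi$ be a bijection between $A$ and $B$, or between their unit spheres, preserving TEA pairs in both directions. There is a bijection $\theta:\partial A\to\partial B$ with $\theta(N(a))=N(\Phi(a))$ for $a\ne0$. It carries $\cK(A)$ onto $\cK(B)$.
\item The map $M\mapsto\{a\in A:\|a\|\le1,\ M\subseteq F(a)\}$ is an order anti-isomorphism from $\cK(A)$ onto the nonempty closed faces of the unit ball. Every isomorphism of the lattices of closed faces is induced by a bijection $\theta:\partial A\to\partial B$ carrying $\cK(A)$ onto $\cK(B)$.
\item Let $\Phi:A\to B$ be a bijection with $\Phi(0)=0$ preserving parallel pairs in both directions. There is a bijection $\theta:\partial A/\IT\to\partial B/\IT$ with $\theta(\Pk(a))=\Pk(\Phi(a))$ for $a\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first check that the norming sets of the nonzero elements of $A$, and likewise their peak sets, have the following properties.
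\begin{enumerate}[\quad(P1)]
\item The sets containing a given point $p$ form a nonempty downward directed family with intersection $\{p\}$.
\item A set not containing $p$ is disjoint from some set containing $p$.
\item Every downward directed family of these sets has a common point.
\end{enumerate}
Fix $\varphi\in\partial A$. As $a$ runs over the elements with $\|a\|=\varphi(a)=1$, the sets $\{\psi\in A^*:\|\psi\|=\psi(a)=1\}$ form a downward directed family of weak$^*$ compact faces. By Lemma~\ref{lem:K}, the only extreme point of their intersection is $\varphi$, so the intersection is $\{\varphi\}$. Hence every weak$^*$ neighborhood of $\varphi$ contains a norming set containing $\varphi$. We apply this to the complements of the closed sets $\IT\psi$, $\{\psi:\psi(b)=\|b\|\}$ and $\{\psi:|\psi(b)|=\|b\|\}$. Since $\Pk(\lambda a)=\Pk(a)$ for $\lambda\ne0$, we obtain (P1) and (P2) for both families.

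For norming sets, (P3) is Lemma~\ref{lem:top}(a). For a directed family of peak sets $\Pk(a)$, that lemma gives a line $x$ in all their initial fields, and directedness shows that the line $ax$ does not depend on $a$.

In (a), a bijection of the algebras fixes $0$, the only element forming a TEA pair with every element. By (P2), one set $P$ of either family is contained in another set $P'$ exactly when every set meeting $P$ meets $P'$. Thus, in (a) and (c), $\Phi$ induces an order isomorphism between the relevant families. By (P1) and (P3), the points correspond bijectively to the maximal downward directed subfamilies. This gives $\theta$, and Lemma~\ref{lem:K} completes (a).

Akemann and Pedersen \cite[Section 4]{AP} proved that every closed face of the unit ball of $A$ is the set on which all functionals in some weak$^*$ closed face of the dual ball equal $1$. Together with the Krein--Milman theorem and Lemma~\ref{lem:K}, this gives the first assertion of (b). The second follows because the minimal nonzero members of $\cK(A)$ are the neutral lines.
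\end{proof}

\section{Nonlinear TEA preservers of $C^*$-algebras}\label{s:TEA}

Call $c\in M(B)$ \emph{admissible} if
\[
\sup\{\|c_\pi\|:\|b_\pi\|>1\}<1\qquad\text{for every }b\in B.
\]
For unital $B$, this means $\|c\|<1$. For admissible $c$ and a contraction $b\in B$, formula \eqref{eq:mob} makes sense in each irreducible representation. By Lemma~\ref{lem:mob} below, it defines a contraction $g_c(b)\in M(B)$. Our results are as follows.

\begin{theorem}\label{thm:class}
For $C^*$-algebras $A$ and $B$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item Some bijection $\Phi:A\to B$ preserves TEA pairs in both directions.
\item Some bijection $\Phi$ between the unit spheres preserves TEA pairs in both directions.
\item The lattices of norm closed faces of the closed unit balls are isomorphic.
\item $A$ and $B$ are Jordan $^*$-isomorphic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:form}
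Let $\Phi$ be as in {\rm(a)} or {\rm(b)} above. There are a surjective real-linear isometry $T:A\to B$ and an admissible $c\in M(B)$ such that
\[
\varphi(\Phi(a))=\|\Phi(a)\|\quad\Longleftrightarrow\quad
\varphi\bigl(g_c(Ta/\|a\|)\bigr)=1
\]
for every nonzero $a$ in the domain of $\Phi$ and every $\varphi\in\partial B$ vanishing on the largest commutative ideal of $B$.
\end{theorem}

Elements with the same norming set can be permuted freely without affecting TEA pairs. So only $N(\Phi(a))$, and not $\Phi(a)$ itself, can be determined.

We need two lemmas. The first rests on Hua's theorem (\cite{Hua}; see \cite[Chapter 6]{Wan}), which we recall. Let $n\ge2$. Every bijection of the hermitian $n\times n$ complex matrices preserving the relation $\operatorname{rank}(X-Y)=1$ in both directions has the form
\begin{equation}\label{eq:hua}
X\mapsto\pm PX^\sigma P^*+X_0,
\end{equation}
with $P$ invertible, $X_0$ hermitian, and $\sigma$ the identity or entrywise conjugation. The finite-dimensional case of the lemma is classical.

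\begin{lemma}\label{lem:sector}
Let $H,K$ be Hilbert spaces with $\dim H\ge2$. Let $\theta$ be a bijection from the neutral lines of $H\oplus H$ onto those of $K\oplus K$ preserving $[\cdot,\cdot]$-orthogonality in both directions. Then $\theta$ is induced by a bounded linear or conjugate-linear bijection $G$ with $G^*JG=\pm J$.
\end{lemma}
\begin{proof}
In this proof, orthogonality refers to $[\cdot,\cdot]$. For a set $\mathcal X$ of neutral lines, let $\mathcal X^\perp$ be the set of neutral lines orthogonal to all its members. Suppose that $\mathcal X$ is finite, with span $W$. If $W$ is neutral or $\dim H=\infty$, then the orthogonal complement of $W$ is neutral or indefinite, and so is spanned by its neutral vectors. In these cases $\mathcal X^{\perp\perp}$ is the set of neutral lines in $W$. The same holds for $K$. Thus $\theta$ and $\theta^{-1}$ preserve finite-dimensional neutral subspaces and their dimensions. In particular, $\dim H=\dim K$ if either is finite.

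Suppose that $\dim H=n<\infty$. In both spaces, choose coordinates in which the form is $i(\langle x_1,y_2\rangle-\langle x_2,y_1\rangle)$. By Witt's theorem, we may assume that $\theta$ preserves $L_\infty=0\oplus\IC^n$. The $n$-dimensional neutral subspaces meeting $L_\infty$ trivially are the graphs $L_X$ of the hermitian matrices, and
\[
\dim(L_X\cap L_Y)=n-\operatorname{rank}(X-Y).
\]
So $\theta$ acts on them by \eqref{eq:hua}. The map
\[
(x_1,x_2)\mapsto\bigl((P^*)^{-1}x_1^\sigma,\ \pm Px_2^\sigma+X_0(P^*)^{-1}x_1^\sigma\bigr)
\]
has the same action, and preserves the form up to sign and conjugation. We may therefore assume that $\theta$ fixes every $L_X$. Each neutral line outside $L_\infty$ is an intersection of two such graphs, so it is fixed. A line in $L_\infty$ is determined by the lines in $L_0$ orthogonal to it, so it is fixed as well.

The inducing operator is unique up to a scalar. Indeed, a linear or conjugate-linear bijection fixing every neutral line is scalar on every neutral plane. Any two neutral lines have a common orthogonal neutral line, and the neutral vectors span the space.

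Suppose now that $\dim H=\infty$. Let $V=H_0\oplus H_0$, where $H_0\subseteq H$ has finite dimension $n\ge2$. By the first paragraph, $\theta$ preserves linear dependence of neutral lines in both directions. So it maps the neutral lines of $V$ onto those of a $2n$-dimensional space $V'$, which they span. No neutral line of $V'$ is orthogonal to all the others, and $V'$ contains an $n$-dimensional neutral subspace. Hence $V'$ has signature $(n,n)$, and the finite-dimensional case applies.

By uniqueness, the operators obtained in this way can be scaled to fit together. They give a linear or conjugate-linear bijection $G$ inducing $\theta$, with $[Gx,Gy]=r[x,y]^\sigma$ for a real $r\ne0$. This identity shows that $G$ has closed graph. Rescaling gives $r=\pm1$.
\end{proof}

Call a closed ideal $I$ of $B$ \emph{small} if there is $b\in B$ with $\|b_\pi\|>1$ for all $\pi\in\widehat I=\{\pi:\pi(I)\ne0\}$. If $h$ is a positive element of $B$ or $\bM_2(B)$ and the continuous function $f$ vanishes near $0$, then the entries of $f(h)$ generate a small ideal. Hence the union of the small ideals is dense in $B$. Moreover, each compact field for $\bM_2(B)$ is fixed pointwise by an element of $\bM_2(I)$ for some small $I$. We call a family a multiplier of $I$, or of $\bM_2(I)$, if its restriction to $\widehat I$ is one.

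\begin{lemma}\label{lem:mob}
Let $c\in M(B)$ be admissible and put $Z_c=(1-\widehat c^{\,2})^{-1/2}(1+\widehat c\,)$. Then $Z_c$ permutes $\cK(B)$. For every contraction $b\in B$, the family $g_c(b)$ is a contraction in $M(B)$, and $Z_cF(b)=F(g_c(b))$.
\end{lemma}
\begin{proof}
The family $Z=Z_c$ is positive, and $JZJ=Z_{-c}=Z^{-1}$. So $Z$ preserves $[\cdot,\cdot]$. Both $Z$ and $Z^{-1}$ are multipliers of $\bM_2(I)$ for every small $I$.

Let $M\in\cK(B)$ be fixed by $e\in\bM_2(I)$, with $I$ small. Then $ZM$ is the common kernel of $1-ZeZ^{-1}$ and the elements $yeZ^{-1}$, where $y\in\bM_2(B)$ and $yM=0$. As $ZeZ^{-1}$ and $eZ^{-1}$ lie in $\bM_2(I)$, the field $ZM$ is compact. The same argument applies to $Z^{-1}$.

Finally,
\[
Z(\xi,b\xi)=\bigl((1-c^*c)^{-1/2}(1+c^*b)\xi,\ (1-cc^*)^{-1/2}(b+c)\xi\bigr).
\]
So $Z$ maps the graph of $b$ onto the graph of $g_c(b)$. Since $Z$ preserves the form, $g_c(b)$ is a contraction and $ZF(b)=F(g_c(b))$. The bounded family $g_c(b)$ is a multiplier of every small ideal, and hence of $B$.
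\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:form}]
Jordan $^*$-isomorphisms are isometric, so (d) implies (a), (b) and (c). By Proposition~\ref{prop:red}, each of the latter gives a bijection $\theta:\partial A\to\partial B$ carrying $\cK(A)$ onto $\cK(B)$. For any such $\theta$, we shall prove (d) and find $T$ and $c$ such that
\begin{equation}\label{eq:goal}
\theta(F(a))_\pi=F(g_c(Ta))_\pi\qquad(a\in A,\ \|a\|\le1)
\end{equation}
for every $\pi\in\widehat B$ annihilating the largest commutative ideal of $B$.

\medskip\noindent\textbf{Step 1.} We match the irreducible representations.
Two neutral lines lie in a common member of $\cK(A)$ exactly when they belong to different representations or are $[\cdot,\cdot]$-orthogonal. Thus $\theta$ preserves, in both directions, the relation of being nonorthogonal lines in one representation.

Any two neutral lines $\IC(\xi,\eta)$ and $\IC(\xi',\eta')$ in one representation are nonorthogonal to a common neutral line. Indeed, if $\langle\xi,\zeta\rangle\langle\xi',\zeta\rangle\ne0$, then $\IC(\zeta,\lambda\zeta)$ serves for all but at most two $\lambda\in\IT$. Hence $\theta$ induces a bijection from $\widehat A$ onto $\widehat B$. We identify these two sets, call them $\Omega$, and write $K_\pi$ for the Hilbert spaces belonging to $B$.

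The characters are the representations with no two distinct orthogonal neutral lines. So they form the same set $\Omega_0$ for both algebras. Put $\Omega_1=\Omega\setminus\Omega_0$. For $\pi\in\Omega_1$, Lemma~\ref{lem:sector} gives an operator $G_\pi$ inducing $\theta$. On $\Omega_1$ put $R=GG^*$. The identity $G^*JG=\pm J$ gives
\begin{equation}\label{eq:R}
JRJ=R^{-1},\qquad G(iJ)G^{-1}=\pm iRJ,
\end{equation}
with signs depending on $\pi$.

\medskip\noindent\textbf{Step 2.} We recover $G(iJ)G^{-1}$ from triples of compact fields.
Let $D=\diag(1,i)$, so that
\begin{equation}\label{eq:three}
1=iJ+(1-i)D.
\end{equation}
For a neutral line $m=\theta(\ell)$, put $m'=\theta(J\ell)$ and $m''=\theta(D\ell)$. These lines are distinct, and $m\subseteq m'+m''$. On $\Omega_1$ the inclusion follows from \eqref{eq:three}, and on $\Omega_0$ it holds because the space is $\IC^2$.

There is a family $Q$ of bounded linear operators on the spaces $K_\pi\oplus K_\pi$ with the following property: for $y=(\zeta,\pm\zeta)\ne0$ and $m=\IC y$, the vector $Q_\pi y$ is the $m'$-component of $y$ in $m'+m''$. On $\Omega_0$ this prescribes $Q_\pi$ on a basis. On $\Omega_1$, by \eqref{eq:three}, we take $Q=G(iJ)G^{-1}$.

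Let $E$ be a compact field for $B$. Fix a sign and put
\[
\Delta^\pm(E)=\{(\zeta,\pm\zeta):\zeta\in E\}\in\cK(B),\qquad M=\theta^{-1}(\Delta^\pm(E)).
\]
Since $M$ is the graph of a family of isometries, $JM\cap DM=0$. So $\theta(JM)$ and $\theta(DM)$ are compact fields with zero intersection. By Lemma~\ref{lem:top}(b), some $z\in\bM_2(B)$ is the identity on the first and zero on the second. Consequently,
\begin{equation}\label{eq:Qz}
Q\text{ agrees on }\Delta^\pm(E)\text{ with an element of }\bM_2(B).
\end{equation}

We claim that $Q$ is bounded on $\{\pi:E_\pi\ne0\}$. Consider the bounded linear maps
\[
B\ni b\mapsto Q_\pi(b_\pi\zeta,\pm b_\pi\zeta),
\]
indexed by all $\pi$ and all unit vectors $\zeta\in E_\pi$. For a unitary $u\in B+\IC1$ the field $uE$ is compact, and every $b$ is a linear combination of such unitaries. By \eqref{eq:Qz}, these maps are pointwise bounded, and hence uniformly bounded. By transitivity, every unit vector of $K_\pi$ has the form $b_\pi\zeta$ with $\|b\|\le2$. The claim follows. Taking $E=[\,|b|\ge1]$, we get
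\begin{equation}\label{eq:Qbd}
\sup\{\|Q_\pi\|:\|b_\pi\|>1\}<\infty\qquad(b\in B).
\end{equation}

\medskip\noindent\textbf{Step 3.} We construct and remove the M\"obius factor.
Let $I$ be a small ideal. We first show that $Q$ is a multiplier of $\bM_2(I)$. The elements $y\in I$ whose ranges lie in compact fields are dense in $I$. If one column of $Y$ is $(y,\pm y)^{\mathrm t}$ for such a $y$ and the other column is zero, then $QY\in\bM_2(I)$ by \eqref{eq:Qz}. These matrices span a dense subspace, so \eqref{eq:Qbd} gives $Q\bM_2(I)\subseteq\bM_2(I)$.

Put $Q'=JQ^*J$. Taking adjoints gives $\bM_2(I)Q'\subseteq\bM_2(I)$. By \eqref{eq:R}, $Q+Q'$ vanishes on $\Omega_1$. It therefore commutes with $\diag(e_j,e_j)$, where $(e_j)$ is an approximate unit of $I$. For $Y\in\bM_2(I)$, the elements
\[
Y(Q+Q')\diag(e_j,e_j)=Y\diag(e_j,e_j)(Q+Q')
\]
lie in $\bM_2(I)$ and converge to $Y(Q+Q')$. Hence $YQ\in\bM_2(I)$, as required.

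Now put
\[
X=\tfrac14\operatorname{arcsinh}\bigl(\tfrac12(QQ^*-JQQ^*J)\bigr).
\]
This family is self-adjoint, anticommutes with $J$, and is a multiplier of $\bM_2(I)$ for every small $I$. Thus $\tanh X=\widehat c$ for a bounded family $c$ multiplying every small ideal. So $c\in M(B)$, and $c$ is admissible by \eqref{eq:Qbd}. We have $Z_c=\exp X$.

On $\Omega_1$, \eqref{eq:R} gives $QQ^*=R^2$ and $JQQ^*J=R^{-2}$. Hence $X=\frac12\log R$ and $Z_c=R^{1/2}$ there. By Lemma~\ref{lem:mob}, the bijection $\theta_0=Z_c^{-1}\theta$ again carries $\cK(A)$ onto $\cK(B)$. On $\Omega_1$ it is induced by $W=R^{-1/2}G$. Each $W_\pi$ is unitary or antiunitary, and $W_\pi J=\pm JW_\pi$. For $\pi\in\Omega_0$, there is a permutation $\tau_\pi$ of $\IT$ such that $\theta_0$ sends $\IC(1,\lambda)$ to $\IC(1,\tau_\pi(\lambda))$.

\medskip\noindent\textbf{Step 4.} We construct a bijection $\Theta:A\to B$.
For $a\in A$, define the family $\Theta(a)$ by
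\[
\widehat{\Theta(a)}=W\widehat aW^{-1}\ \text{ on }\Omega_1,\qquad
\Theta(a)_\pi=|a_\pi|\,\tau_\pi(a_\pi/|a_\pi|)\ \text{ for }\pi\in\Omega_0.
\]
The last expression is read as $0$ when $a_\pi=0$. The first formula makes sense because $W\widehat aW^{-1}$ is self-adjoint and anticommutes with $J$. We have
\begin{equation}\label{eq:Theta}
\|\Theta(a)_\pi\|=\|a_\pi\|,\qquad
\theta_0([\widehat a\ge t])=[\widehat{\Theta(a)}\ge t]\quad(t>0).
\end{equation}

To see that $\Theta(a)\in B$, we may assume $\|a\|\le1$. Fix $\delta>0$ and put
\[
M=[\widehat a\ge\delta],\qquad h=(\widehat a-\delta)_+,\qquad k=(\widehat{\Theta(a)}-\delta)_+ .
\]
The fields $[k\ge t]$, $t>0$, are compact by \eqref{eq:Theta}. By Lemma~\ref{lem:K}, $\theta_0(M)\subseteq F(b)$ for a contraction $b\in B$. Put $e=(2\widehat b-1)_+$ and $E=[\widehat b\ge\frac12]\in\cK(B)$. Then $ek=k$, and $E$ contains the range of $e$. Moreover, for $t>0$,
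\[
E\cap[k\le t]=\theta_0\bigl(\theta_0^{-1}(E)\cap[h\le t]\bigr).
\]
On $\Omega_1$ this holds because $k=WhW^{-1}$. Let $\pi\in\Omega_0$. If $M_\pi=0$, then $h_\pi=k_\pi=0$. Otherwise $E_\pi$ is the line $\theta_0(M_\pi)$, and $h$ and $k$ act on $M_\pi$ and $E_\pi$, respectively, by the same scalar. The equality follows in both cases.

Thus $E\cap[k\le t]$ is compact, and Lemma~\ref{lem:glue} gives $k\in\bM_2(B)$. As $\delta\to0$, the elements $k-JkJ$ converge in norm to $\widehat{\Theta(a)}$. So $\Theta(a)\in B$. The same construction for $\theta_0^{-1}$ gives an inverse of $\Theta$. By \eqref{eq:Theta}, the algebras $A$ and $B$ induce the same topology on $\Omega$.

\medskip\noindent\textbf{Step 5.} We linearize $\Theta$.
For $\pi\in\Omega_1$, the operator $W_\pi$ is block diagonal or block antidiagonal. Hence $\Theta(a)_\pi$ has the form $Va_\pi U^{-1}$ or $Va_\pi^*U^{-1}$, with $U,V$ both unitary or both antiunitary. It is thus linear or conjugate-linear in $a$. For $\lambda\in\IT$ and $h\in A_+$, we therefore have $\Theta(\lambda h)=f_\lambda\Theta(h)$, where
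\[
f_\lambda(\pi)=\lambda^{\pm1}\ \text{ on }\Omega_1,\qquad
f_\lambda(\pi)=\tau_\pi(\lambda)/\tau_\pi(1)\ \text{ on }\Omega_0 .
\]
Each $f_\lambda$ is continuous. Indeed, let $\mu\in\IC$ and $\epsilon>0$. The set of $\pi$ at which the element
\[
|\Theta(\lambda h)-\mu\Theta(h)|^2-\epsilon^2|\Theta(h)|^2
\]
of $B$ is positive is closed. Inside the open set $\{\pi:h_\pi\ne0\}$, it coincides with $\{|f_\lambda-\mu|\ge\epsilon\}$.

Let $s(\pi)=\pm1$ be the cyclic orientation of the three distinct points $1,f_i(\pi),f_{-1}(\pi)$. Then $s$ is continuous, so it is a central multiplier of both algebras. On $\Omega_1$ we have $f_i=is$.

The defining formulas show that $\Theta$ is additive and positively homogeneous on $A_+$. Let $L:A_{\rm sa}\to B$ be the real-linear extension of $\Theta|_{A_+}$, and put
\[
T(h+ik)=L(h)+isL(k)\qquad(h,k\in A_{\rm sa}).
\]
On $\Omega_1$, $Ta$ agrees with $\Theta(a)$. For $\pi\in\Omega_0$, $(Ta)_\pi$ is $\tau_\pi(1)a_\pi$ or $\tau_\pi(1)\overline{a_\pi}$. So $T$ is a real-linear isometry.

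In either algebra, the largest commutative ideal consists of the elements vanishing on $\Omega_1$. It is $C_0(\Lambda)$, where $\Lambda=\Omega\setminus\overline{\Omega_1}$. On this ideal
\[
Tf=v\,(\operatorname{Re}f+is\operatorname{Im}f),\qquad v(\pi)=\tau_\pi(1).
\]
As $T$ maps $C_0(\Lambda)$ into $C_0(\Lambda)$, the unimodular function $v$ is continuous on $\Lambda$. So $T$ maps $C_0(\Lambda)$ onto $C_0(\Lambda)$. Since $\Theta(a)-Ta\in C_0(\Lambda)$ and $\Theta$ is surjective, $T$ is surjective.

We have $\theta(F(a))=Z_cF(\Theta(a))$ for $\|a\|\le1$, and $\Theta(a)$ agrees with $Ta$ outside $\Lambda$. Lemma~\ref{lem:mob} now gives \eqref{eq:goal}, and with it Theorem~\ref{thm:form}. Finally,
\[
h+ik\mapsto T(h+isk)=L(h)+iL(k)
\]
is a complex-linear surjective isometry from $A$ to $B$. By \cite{Kad,PS}, (d) holds.
\end{proof}

\begin{corollary}\label{cor:unital}
Let $A,B$ be $C^*$-algebras, where $B$ is unital and has no nonzero commutative ideal. Consider the maps $g_c\circ T$, with $T:A\to B$ a surjective real-linear isometry, $c\in B$ and $\|c\|<1$.
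\begin{enumerate}[{\rm(a)}]
\item These maps induce isomorphisms between the lattices of closed faces of the unit balls, and every such isomorphism is induced by one of them.
\item A bijection $\Phi$ between the unit spheres preserves TEA pairs in both directions if and only if, for one of these maps, $\Phi(a)$ and $g_c(Ta)$ have the same norming functionals for every $a$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $Z_{-c}=Z_c^{-1}$, the map $g_c$ is a bijection of the closed unit ball with inverse $g_{-c}$. By Lemma~\ref{lem:mob} and Proposition~\ref{prop:red}(b), it permutes the closed faces, preserves the sphere, and preserves TEA pairs of unit vectors in both directions. The converse assertions follow from \eqref{eq:goal}, which now holds for every $\pi$, and from the Krein--Milman theorem.
\end{proof}

\begin{example}
(a) The M\"obius factor is needed for every unital algebra. For $c=\frac i2 1$, the map $g_c$ sends the faces $\{1\}$ and $\{-1\}$ to faces which are not opposite to each other.

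(b) The commutative ideal has to be excluded in Theorem~\ref{thm:form}. Let $C_0(\Lambda)$ be a nonzero commutative ideal of $A$, and take a nonzero $f\in C_c(\Lambda)$ with $0\le f\le\frac14$. Change $a_\pi=re^{it}$ to $re^{i(t+f(\pi)\sin2t)}$ for $\pi\in\Lambda$, and leave the other $a_\pi$ unchanged. This bijection of $A$ preserves TEA pairs in both directions. Where $f(\pi)\ne0$, the induced map of the circle has exactly four fixed points. So it is neither a M\"obius map nor the conjugate of one.
\end{example}

\section{Nonlinear parallelism preservers of $C^*$-algebras}\label{s:par}

In this section we prove the counterpart of Theorems~\ref{thm:class} and~\ref{thm:form} for parallel pairs.

\begin{theorem}\label{thm:par}
Let $A,B$ be $C^*$-algebras, where $A$ has no irreducible representation of dimension two. Let $\Phi:A\to B$ be a bijection preserving parallel pairs in both directions.
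\begin{enumerate}[{\rm(a)}]
\item $A$ and $B$ are Jordan $^*$-isomorphic.
\item If $A$ is unital and has no characters, there is a surjective real-linear isometry $T:A\to B$ such that $\Pk(\Phi(a))=\Pk(Ta)$ for all $a\ne0$.
\end{enumerate}
\end{theorem}

Conversely, every bijection fixing $0$ and satisfying the conclusion of (b) preserves parallel pairs in both directions. Indeed, a surjective real-linear isometry is complex-linear on one central summand and conjugate-linear on the complementary one \cite{Dang}, so it preserves parallelism.

Both $0$ and $\Phi^{-1}(0)$ are parallel to every element of $A$. After interchanging them, we may assume $\Phi(0)=0$. In case (b) they already coincide: by (P2), a nonzero element parallel to everything has peak set $\partial A/\IT$, which forces every $H_\pi$ to be one-dimensional. Let $\theta$ be given by Proposition~\ref{prop:red}(c). Peak sets will always be those of nonzero elements of $A$ or $B$.

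For lines $x,x'$ spanned by unit vectors $\xi,\xi'$, put $|x\cdot x'|=|\langle\xi,\xi'\rangle|$. We use two classical results. By Uhlhorn's theorem \cite{Uhl}, a bijection between projective Hilbert spaces which preserves orthogonality in both directions preserves $|x\cdot x'|$, provided the Hilbert spaces have dimension at least three. By Wigner's theorem \cite{Bar}, any map preserving $|x\cdot x'|$ is induced by a linear or conjugate-linear isometry.

\begin{lemma}\label{lem:parsector}
The map $\theta$ identifies $\widehat A$ with $\widehat B$ as sets. For each $\pi$ there are operators $U_\pi,V_\pi:H_\pi\to K_\pi$, each unitary or antiunitary, such that the restriction of $\theta$ to $\IP(H_\pi)\times\IP(H_\pi)$ is
\[
(x,y)\mapsto(U_\pi x,V_\pi y)\qquad\text{or}\qquad(x,y)\mapsto(U_\pi y,V_\pi x).
\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} Call two points \emph{compatible} if they lie in a common peak set. Their \emph{hull} is the intersection of all peak sets containing both. By Lemma~\ref{lem:K}, points in different representations are compatible and make up their whole hull. Points $(x,y)$ and $(x',y')$ in one representation are compatible exactly when $|x\cdot x'|=|y\cdot y'|$.

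Suppose that this common value is less than $1$. If it is positive, there is, up to a phase, only one linear isometry from $x+x'$ onto $y+y'$ sending $x$ to $y$ and $x'$ to $y'$. By Lemma~\ref{lem:K}, the hull is its projective graph. If the value is zero, the relative phase is arbitrary, and the hull consists of the two points alone.

Call two distinct compatible points \emph{orthogonal} if their hull has two elements. Then $\theta$ preserves compatibility, hulls and orthogonality in both directions. The sets $\IP(H_\pi)\times\IP(H_\pi)$ are the connected components of nonorthogonality, and $\dim H_\pi$ is the largest size of an orthogonal family in such a component. So $\theta$ matches the representations and their dimensions. The lemma is trivial for characters. Fix $\pi$ with $H=H_\pi$ of dimension at least three.

\textbf{Step 2.} For a unitary $u$ on $H$, put $\Gamma_u=\{(x,ux):x\in\IP(H)\}$. Let $\alpha(x)$ be the first coordinate of $\theta(x,ux)$. By Step 1, $\alpha$ is injective, preserves orthogonality in both directions, and maps projective lines onto projective lines. It therefore maps projective planes onto projective planes. Uhlhorn's theorem, applied on each plane, and then Wigner's theorem show that $\alpha$ is induced by a linear or conjugate-linear isometry $U_u$.

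Every point $(\IC\xi,\IC\eta)$ is compatible with, and not orthogonal to, some point $(z,uz)$ of $\Gamma_u$. To see this, choose unit vectors $\xi,\eta$ with $\langle\xi,u^*\eta\rangle\ge0$ and take $z=\IC(\xi+u^*\eta)$. The set $\theta(\Gamma_u)$ inherits this property. So no line is orthogonal to the range of $U_u$, and $U_u$ is surjective. The same arguments apply to the second coordinate.

Any two compatible points lie in some $\Gamma_u$. Hence $\theta$ preserves the value $|x\cdot x'|$ on compatible pairs. Write $\theta(x,x)=(Ux,Vx)$. After composing with $(U^{-1},V^{-1})$, we may assume that $\theta$ fixes every diagonal point.

\textbf{Step 3.} Let $x\ne y$ and $\theta(x,y)=(x',y')$, so that $x'\ne y'$. Comparison with the diagonal points $(z,z)$ gives
\[
|x\cdot z|=|y\cdot z|\quad\Longrightarrow\quad|x'\cdot z|=|y'\cdot z|=|x\cdot z|.
\]
Identify lines with rank-one projections. The hermitian forms $x'-x$ and $y'-x$ then vanish on the null vectors of the indefinite form $x-y$.

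A hermitian form $q'$ vanishing on the null vectors of an indefinite form $q$ is a real multiple of $q$. Indeed, if $q(\xi)=1=-q(\eta)$, we can change the phase of $\eta$ so that $\xi\pm\eta$ are null, and then $q'(\xi)=-q'(\eta)$. Thus $x'$ and $y'$ lie on the real affine line through $x$ and $y$. This line meets the Hilbert--Schmidt unit sphere only in $x$ and $y$. So $\theta$ either fixes $(x,y)$ or flips it to $(y,x)$.

For a unitary $u$, it follows that the product of the real polynomial functions
\[
\|\xi\|^4-|\langle U_u\xi,\xi\rangle|^2\qquad\text{and}\qquad\|\xi\|^4-|\langle U_u\xi,u\xi\rangle|^2
\]
vanishes on $H$. So one of them vanishes identically. Hence the same alternative holds at any two compatible off-diagonal points.

Now take any off-diagonal points $(x,y)$ and $(x',y')$. If $x,x'$ and $y,y'$ have different linear spans, choose distinct lines $z\perp x,x'$ and $w\perp y,y'$. Then $(z,w)$ is compatible with both points. If the spans agree, apply this argument to each point and a third point $(x'',y'')$, with $y''$ inside the common span and $x''$ outside it. Thus the same alternative holds everywhere.
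\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Let $a\in A$ have norm one, and let $y\in M(A)$ be a positive contraction. The points of $\Pk(a)$ with first coordinate in $\ker y$ form the peak set of $a(1-y)$, provided there is at least one. Thus, for self-adjoint $h\in A$, we can \emph{restrict} a peak set to $[h\le t]$ or to $[h\ge t]$, and the result is a peak set or is empty. The same holds in $B$. Let $U=(U_\pi)$ be as in Lemma~\ref{lem:parsector}, and put $\Psi(h)=UhU^{-1}$ for $h\in A_{\rm sa}$.

\medskip\noindent\textbf{Step 1.} We show that $\Psi(h)\in B$.
By linearity and density, we may assume that $0\le h\le1$ and that $gh=h$ for a positive $g\in A$ of norm one. Put $k=\Psi(h)$. For $t>0$, restrict $\Pk(g)$ to $[h\ge t]$ and apply $\theta$. The initial field of the result is $[k\ge t]$, which is therefore compact.

Write $\theta(\Pk(g))=\Pk(b)$ with $\|b\|=1$. Put
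\[
e=(2|b|-1)_+,\qquad E=[\,|b|\ge\tfrac12],\qquad b_1=b\,\max(|b|,\tfrac12)^{-1}.
\]
Then $ek=k$, and $E$ contains the range of $e$. The peak set $\Pk(b_1)$ contains $\Pk(b)$ and has initial field $E$.

Write $\Pk(b_1)=\theta(\Pk(a_1))$ with $\|a_1\|=1$. Since $\Pk(g)\subseteq\Pk(a_1)$, the contraction $a_1$ acts on each $[g\ge1]_\pi$ as a unimodular scalar, and $a_1^*$ acts there as its conjugate. So $a_1$ commutes with $h$. Consequently, for $(x,y)\in\Pk(a_1)$, the line $x$ lies in $[h\le t]$ exactly when $y$ does. Restrict $\Pk(a_1)$ to $[h\le t]$ and apply $\theta$. Under either alternative of Lemma~\ref{lem:parsector}, the result has initial field $E\cap[k\le t]$. This field is thus compact, and Lemma~\ref{lem:glue} gives $k\in B$.

\medskip\noindent\textbf{Step 2.} We show that the isometric Jordan homomorphism $\Psi:A_{\rm sa}\to B_{\rm sa}$ is onto.
The set $\Psi(A_+)$ annihilates no nonzero vector in any $K_\pi$, so it generates $B$ as a closed left ideal. Hence $\Psi$ takes approximate units of $A$ to approximate units of $B$. It therefore suffices to show that the range contains every element
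\[
b=\Psi(u)b'\Psi(u),
\]
where $b'\in B$ and $u,e,g\in A$ are positive contractions with $eu=u\ne0$ and $ge=e$.

Put $k=U^{-1}bU$ and $E=[g\ge1]$. Then $ek=k$, and $E$ contains the range of $e$. The peak set $\theta(\Pk(g))$ consists of the points $(Ux,Vx)$ with $x\subseteq E$. For $t>0$, restrict it to $[b\ge t]$ and to $[b\le t]$, and apply $\theta^{-1}$. The resulting initial fields are $[k\ge t]$ and $E\cap[k\le t]$. By Lemma~\ref{lem:glue}, $k\in A$. So the complex-linear extension of $\Psi$ is a Jordan $^*$-isomorphism, which proves (a).

\medskip\noindent\textbf{Step 3.} Suppose that $A$ is unital and has no characters.
Write $\theta(\Pk(1))=\Pk(v)$ with $\|v\|=1$. Then $v$ is unitary, and $vUx=Vx$ for every line $x$. Consider the surjective linear isometry $T_1(a)=v\Psi(a)$. In each representation it equals $vUaU^{-1}$ or $vUa^*U^{-1}$. So it acts on points by one of the two maps in Lemma~\ref{lem:parsector}. Replacing $\Phi$ with $T_1^{-1}\Phi$, we may assume that $A=B$, that $\theta$ is the flip $(x,y)\mapsto(y,x)$ over a set $\Sigma\subseteq\widehat A$, and that $\theta$ is the identity over its complement.

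Let $u\in A$ be unitary, and write $\theta(\Pk(u))=\Pk(w)$ with $\|w\|=1$. Then $w$ is unitary, $wu$ is scalar on $\Sigma$, and $wu^*$ is scalar off $\Sigma$. The set where a given element is scalar is closed, being the set where its commutators vanish. So at a boundary point $\pi$ of $\Sigma$, the operator $u_\pi^2$ would be scalar for every unitary $u$. Taking $u=e^{ith}$, we see that $\pi$ would be a character.

Thus $\Sigma$ is clopen, and it defines a central projection $z$. The real-linear isometry $T(a)=(1-z)a+za^*$ has the required property.
\end{proof}

The hypothesis on two-dimensional representations cannot be removed, even from (a).

\begin{example}\label{ex:plank}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
\[
s_t=(1+t^2)^{-1/2}(\sigma_1+t\sigma_2)\qquad(t>0).
\]
Let $\Gamma$ be an uncountable discrete space, and let $X=\Gamma^+\times\IN^+$ be the product of the one-point compactifications. Let $A_t$ be the unital $C^*$-algebra of all $f\in C(X,\bM_2(\IC))$ whose values commute with $\sigma_1$ on $\Gamma^+\times\{\infty\}$ and with $s_t$ on $\{\infty\}\times\IN^+$.

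Let $L$ be the linear map of $\bM_2(\IC)$ which fixes $1,\sigma_1,\sigma_3$ and sends $\sigma_2$ to $t\sigma_2$. Maps with a real diagonal matrix in this basis preserve parallel pairs \cite[Theorem 1.2]{LTWW-matrix}, so $L$ and $L^{-1}$ do. Put $\psi(x)=\|x\|Lx/\|Lx\|$ and $\psi(0)=0$. Two functions are parallel exactly when they attain their norms at a common point where their values are parallel. Hence $f\mapsto\psi\circ f$ is a norm-preserving homeomorphism from $A_1$ onto $A_t$ which preserves parallel pairs in both directions.

We claim that $A_1$ and $A_t$ are not Jordan $^*$-isomorphic unless $t=1$. Let $\Psi:A_1\to A_t$ be a Jordan $^*$-isomorphism. Both centers are $C(X)$, so $\Psi$ covers a homeomorphism $\rho$ of $X$. It induces Jordan $^*$-isomorphisms of the fibers $\bM_2(\IC)$ over the isolated points. The points $(d,\infty)$, $d\in\Gamma$, are the nonisolated points with a countable neighborhood, and $(\infty,\infty)$ is the only accumulation point of the nonisolated points. So $\rho$ permutes the points $(d,\infty)$, and also the points $(\infty,n)$, $n\in\IN$.

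Let $p_d\in A_1$ equal $\sigma_1$ on $\{d\}\times\IN^+$ and zero elsewhere. Let $q_n\in A_1$ equal $s_1$ on $\Gamma^+\times\{n\}$ and zero elsewhere. The matrices
\[
P_{dn}=\Psi(p_d)(\rho(d,n)),\qquad Q_{dn}=\Psi(q_n)(\rho(d,n))
\]
are self-adjoint unitaries of trace zero, with Jordan product $2^{-1/2}1$. By continuity, $P_{dn}$ tends to $\sigma_1$ or $-\sigma_1$ as $n\to\infty$, and $Q_{dn}$ tends to $s_t$ or $-s_t$ as $d\to\infty$. For each $n$, we therefore have $Q_{dn}=\pm s_t$ for all but countably many $d$. Choose $d$ for which this holds for every $n$. Letting $n\to\infty$ in the norm of the Jordan product gives $2^{-1/2}=(1+t^2)^{-1/2}$. Hence $t=1$.
\end{example}

\end{document}
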